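# Poisson symmetries and primitive elements of free Hopf algebras, with an application to non-commutative formal diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a connected graded Hopf algebra of finite type over a field of characteristic zero, free as an algebra. The crystal duality principle attaches to $H$ two Poisson groups, $G_+$ and $G_-^\star$. We prove that they are isomorphic as Poisson varieties if and only if $H$ is cocommutative. We also prove that, if $H$ has at least two generators, its primitive elements have the same exponential growth rate as $H$. Unless $H$ is cocommutative, so do the free generators of the Lie algebra they form. For the Hopf algebra $\mathcal H^{\rm dif}$ of non-commutative formal diffeomorphisms this rate is $2$, and the two Poisson groups are isomorphic neither as Poisson varieties nor as groups. This corrects a theorem of Gavarini, and settles both isomorphism questions for all truncations of $\mathcal H^{\rm dif}$.

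*Keywords:* Hopf algebras, quantum groups, free Lie algebras.

## Introduction

A connected graded Hopf algebra $H$ has two canonical filtrations. The powers of the augmentation ideal degenerate it to an enveloping algebra $U(\mathfrak g_-)$. The coradical filtration degenerates it to a function algebra $F[G_+]$. Gavarini's crystal duality principle [Ga2], which builds on Drinfeld's quantum duality [Dr], completes these degenerations to four one-parameter families:

$$U(\mathfrak g_-)\xleftarrow{\ H_\hbar^\vee\ }H\xrightarrow{\ (H_\hbar^\vee)'\ }F[G_-^\star],\qquad\quad F[G_+]\xleftarrow{\ H'_\hbar\ }H\xrightarrow{\ (H'_\hbar)^\vee\ }U(\mathfrak g_+^\times).\tag{I.1}$$

Each arrow goes from the fibre at $\hbar=1$ to the fibre at $\hbar=0$. The groups $G_-^\star$ and $G_+$ are Poisson, with cotangent Lie bialgebras $\mathfrak g_-$ and $\mathfrak g_+^\times$.

In [Ga1] this scheme is applied to the Brouder–Frabetti algebra $\mathcal H^{\rm dif}$ (see [BFK]) and to its truncations $\mathcal H_\nu$. The concluding result, Theorem 6.1, states that $G_+$ and $G_-^\star$ are isomorphic as Poisson varieties, both function algebras being free Poisson algebras, but not as groups. Section 6.2 of that paper predicts similar results for other non-commutative combinatorial Hopf algebras. The argument rests on a description of the coradical filtration, according to which the Lie algebra $P$ of primitive elements of $\mathcal H^{\rm dif}$ is free on two generators.

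More is now known about Hopf algebras that are free as algebras. Foissy [Fo2] proved that $P$ is always a free Lie algebra, and the preprint [SW] proves that all one-sided coideal subalgebras are free. These freeness theorems do not determine the rank of $P$, its growth, or the Poisson structure of $G_+$.

We study these questions for every free $H$. The description of $G_-^\star$ in [Ga1] extends to all of them: $F[G_-^\star]$ is a free Poisson algebra (Theorem 2.1). The description of $G_+$ in [Ga1], however, is incorrect, as an explicit primitive element of weight $10$ shows. In fact *$F[G_+]$ is a free Poisson algebra exactly when $H$ is cocommutative* (Theorem 3.1).

We then determine the size of $P$ (Theorem 4.1). Suppose that $H$ has at least two generators, with weights of greatest common divisor $1$. Let $\rho$ be the radius of convergence of its Hilbert series. Then

$$\lim_{n\to\infty}(\dim P_n)^{1/n}=\rho^{-1},$$

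and, unless $H$ is cocommutative,

$$\limsup_{n\to\infty}\big(\dim (P/[P,P])_n\big)^{1/n}=\rho^{-1}.$$

Since $P\subset H$, neither rate could be larger. For $\mathcal H^{\rm dif}$ both equal $2$, whereas [Ga1] would give $P$ rank two and growth rate $(1+\sqrt5)/2$.

Finally, the comparison of the group structures needs a new proof, since the one in [Ga1] uses the incorrect description. We show that the two groups attached to $\mathcal H_\nu$ are isomorphic exactly when $\nu\le2$. They are also non-isomorphic for every non-cocommutative $H$ that is free and cofree. We do not settle this last comparison for all free $H$.

## § 1. Notation and terminology

**1.1 The classical data.** The ground field $\Bbbk$ has characteristic zero. We put $a\wedge b=a\otimes b-b\otimes a$ and regard $\Lambda^2X$ as a subspace of $X\otimes X$. Spaces graded by *weight* have finite-dimensional components $X_n$. We write $X^*$ for the graded dual and $X(t)=\sum_n\dim X_n\,t^n$.

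Let $\mathcal L(V)\subset T(V)$ be the free Lie algebra on $V$. The free Poisson algebra on $V$ is $S(\mathcal L(V))$. Besides the PBW theorem, we use the following standard facts; see [Re] and [MM] for background.

* **(L1)** Subalgebras of free Lie algebras are free. In particular, a non-zero element of a free Lie algebra commutes only with its multiples. A positively graded Lie algebra is free if and only if its homology $\mathrm H_2$ vanishes. It is then freely generated by any graded complement of its derived algebra.
* **(L2)** By Witt's formula, the length $k$ component of the free Lie algebra on $q\ge2$ generators has dimension between $q^k/2k$ and $q^k/k$.
* **(L3)** (Lazard elimination.) The ideal generated by $Y$ in $\mathcal L(\Bbbk x\oplus Y)$ is free on $\bigoplus_{i\ge0}(\operatorname{ad}x)^iY$.
* **(L4)** (Milnor–Moore.) A connected graded Hopf algebra contains the enveloping algebra of its primitive elements. It equals that algebra if and only if it is cocommutative.

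Groups are affine group schemes. If $G$ is a Poisson group and $\mathfrak m$ is the augmentation ideal of $F[G]$, its cotangent Lie bialgebra is $\mathfrak m/\mathfrak m^2$. The cobracket $\delta$ is induced by $\Delta-\Delta^{\rm op}$, so it depends only on the group structure. With the dot denoting the adjoint action, it satisfies

$$\delta[a,b]=a\cdot\delta b-b\cdot\delta a.\tag{1.1}$$

**1.2 Free Hopf algebras.** Throughout, $H$ is a connected weight-graded Hopf algebra which, as an algebra, is $T(V)$ for a graded subspace $V$. Its augmentation ideal is $J$. Any graded complement of $J^2$ in $J$ can serve as $V$.

The Lie algebra $P$ of primitive elements of $H$ is free [Fo2, Theorem 4.1]. Indeed, $H$ is a free $U(P)$-module [MM, Theorem 4.4], so the resolution $0\to H\otimes V\to H\to\Bbbk\to0$ gives $\mathrm H_2(P)=0$.

For $1\le\nu\le\infty$, the algebra $\mathcal H_\nu$ is free on generators $a_n$ of weight $n$, $1\le n\le\nu$. With $a_0=1$, its coproduct is

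$$\Delta a_n=\sum_{m=0}^n a_m\otimes\sum_{\substack{j_0,\dots,j_m\ge0\\ j_0+\dots+j_m=n-m}}a_{j_0}\cdots a_{j_m}.\tag{1.2}$$

Thus $\mathcal H_\infty=\mathcal H^{\rm dif}$. The quotient of $\mathcal H_\nu$ by the generators of odd weight is denoted $\mathcal K_\nu$.

**1.3 Deformations.** Let $\Delta^n$ be the iterated coproduct with $n$ tensor factors, and put $\delta_n=(\mathrm{id}-\epsilon)^{\otimes n}\Delta^n$. The coradical filtration of $H$ is $D_n=\ker\delta_{n+1}$. In an enveloping algebra, $\ker\delta_{n+1}$ is spanned by the PBW monomials with at most $n$ factors.

For a torsion-free Hopf $\Bbbk[\hbar]$-algebra $R$ with augmentation ideal $J_R$, put

$$R^\vee=\sum_{n\geq0}\hbar^{-n}J_R^n,\qquad R'=\{\eta\in R:\delta_n\eta\in\hbar^nR^{\otimes n}\text{ for all }n\ge1\}.$$

Starting from $H_\hbar=H[\hbar]$, one obtains the four Hopf algebras in (I.1), whose specializations are as shown there [Ga2]. The Poisson brackets are induced by $\hbar^{-1}[\ ,\ ]$ and the co-Poisson structures by $\hbar^{-1}(\Delta-\Delta^{\rm op})$. In particular $F[G_+]=\bigoplus_kD_k/D_{k-1}$, with a bracket of degree $-1$ induced by the commutator.

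## § 2. The deformations $H_\hbar^\vee$ and $(H_\hbar^\vee)'$

**2.1 The goal.** We extend the computation of [Ga1, §§2–3] to every free $H$, by the same method. The answer is expressed through Kapranov's commutator filtration [Ka], which is also the main tool of §4.

**2.2 The commutator filtration.** Fix a homogeneous basis of $V$, and an ordered basis $B$ of $\mathcal L(V)$ consisting of Lie monomials in it. Write $\partial(b)$ for the weight of $b\in B$ and $\ell(b)$ for its length. The ordered monomials $\underline b=b_1\cdots b_m$ form a basis of $H$. Set

$$c(\underline b)=\sum_i(\ell(b_i)-1),\qquad C^j=\operatorname{Span}\{\underline b:c(\underline b)\ge j\}.$$

**Lemma 2.1.** *We have $C^iC^j\subset C^{i+j}$, $[C^i,C^j]\subset C^{i+j+1}$, and $\Delta C^k\subset\sum_{i+j=k}C^i\otimes C^j$.*

*Proof.* Exchanging two adjacent factors $b,b'$ in a product creates a term containing $[b,b']$. This term has one factor fewer, and its value of $c$ is larger by one. By induction on the number of factors, any product of elements of $B$ is congruent to its ordered version $\underline b$ modulo $C^{c(\underline b)+1}$. This gives the first two inclusions.

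The tensor product filtration of $H\otimes H$ inherits both, because

$$[a\otimes b,a'\otimes b']=[a,a']\otimes bb'+a'a\otimes[b,b'].$$

Since $\Delta$ is an algebra map, it sends a Lie monomial of length $\ell$ into step $\ell-1$ of that filtration. Taking products gives the last inclusion. ∎

**Theorem 2.1.**

*(a) As a Lie algebra, $\mathfrak g_-=\mathcal L(V)$. Its cobracket on $V$ is $(\pi\otimes\pi)(\Delta-\Delta^{\rm op})$, where $\pi:T(V)\to V$ is the projection.*

*(b) We have $(H_\hbar^\vee)'=\sum_j\hbar^{-j}\Bbbk[\hbar]\,C^j$, and $F[G_-^\star]$ is the free Poisson algebra on $V$.*

*Proof.* (a) The algebra $R=H_\hbar^\vee$ is free over $\Bbbk[\hbar]$ on $\hbar^{-1}V$. These generators are primitive modulo $\hbar$, since $\delta_2V\subset J\otimes J\subset\hbar^2R^{\otimes2}$. Only the component in $V\otimes V$ survives when $\hbar^{-2}(\Delta-\Delta^{\rm op})v$ is reduced modulo $\hbar$.

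(b) For $I\subset\{1,\dots,n\}$, let $\delta_I$ be $\delta_{|I|}$ placed in the tensor positions $I$, with $\delta_\emptyset=\epsilon$. Then

$$\delta_n(ab)=\sum_{I\cup I'=\{1,\dots,n\}}\delta_I(a)\,\delta_{I'}(b).$$

In a commutator the terms with $I\cap I'=\emptyset$ cancel. Hence $R'$ is a subalgebra closed under $\hbar^{-1}[\ ,\ ]$. It contains $V$, because $\delta_nV\subset J^{\otimes n}$.

Put $x_b=\hbar^{-\ell(b)}b$. The ordered monomials $x_{b_1}\cdots x_{b_m}$ form a $\Bbbk[\hbar]$-basis of $R$. By the above, $R'$ contains the span $R_0$ of the elements

$$\hbar^mx_{b_1}\cdots x_{b_m}=\hbar^{-c(\underline b)}\underline b.$$

Suppose $\eta\in R'\setminus R_0$. After subtracting an element of $R_0$, we may assume that all terms $\hbar^jx_{b_1}\cdots x_{b_m}$ of $\eta$ have $j<m$. Let $d$ be the least $j$ that occurs. The class of $\hbar^{-d}\eta$ in $U(\mathcal L(V))$ is a non-zero combination of monomials with more than $d$ factors. But $\eta\in R'$ forces $\delta_{d+1}$ to kill this class, a contradiction. So $R'=R_0$.

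Modulo $\hbar R'$, the elements $\hbar x_b$ freely generate a polynomial algebra, and their Poisson brackets are those of $\mathcal L(V)$. ∎

For $\mathcal H_\nu$, let $x_n\in\mathfrak g_-$ correspond to $a_n$. Formula (1.2) gives

$$\delta x_n=\sum_{\substack{i+j=n\\ i,j\geq 1}}(i-j)\,x_i\otimes x_j.\tag{2.1}$$

For $\mathcal K_\nu$ the same formula holds with even indices. Hence $x_n\mapsto2x_{2n}$ identifies the Lie bialgebras $\mathfrak g_-$ of $\mathcal H_{\lfloor\nu/2\rfloor}$ and of $\mathcal K_\nu$.

## § 3. The Rees deformation $H'_\hbar$

**3.1 The goal.** We first exhibit a primitive element that is missing from the description in [Ga1]. We then identify the general reason for its existence, and decide when $F[G_+]$ is a free Poisson algebra.

**3.2 A primitive element of weight 10.** The algebra $\mathcal H_3$ is freely generated by

$$x=a_1,\qquad y=a_2-a_1^2,\qquad z=5xy-2(a_3-a_1^3).$$

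By (1.2), $x$ and $y$ are primitive, and $\delta_2(a_3-a_1^3)=2x\otimes y+3y\otimes x$. Therefore $\delta_2z=x\wedge y$. Put

$$y_i=(\operatorname{ad}x)^iy,\qquad z_i=(\operatorname{ad}x)^iz,\qquad w_{ijk}=[y_i,[y_j,z_k]].$$

**Proposition 3.1.** *The element*

$$\zeta=w_{300}-2w_{210}+w_{120}+w_{111}-w_{102}+w_{012}-w_{021}$$

*is primitive in $\mathcal H_3$ and does not belong to $\mathcal L(x,y)$. It is also killed by the cobracket of $\mathcal L(x,y,z)$ defined by $\delta x=\delta y=0$, $\delta z=x\wedge y$ and (1.1).*

*Proof.* By (L3) the $w_{ijk}$ are linearly independent. So $\zeta$ is non-zero, and it has degree one in $z$.

For primitive $a$ we have $\delta_2[a,w]=a\cdot\delta_2w$. The cobracket obeys the same rule when $\delta a=0$, so one computation proves both assertions. Write $(i|j,k)=y_i\wedge[y_j,y_k]$. From $\delta_2z_k=x\wedge y_k$ we get

$$\delta_2w_{ijk}=x\wedge[y_i,[y_j,y_k]]+(k|i,j+1)-(j+1|i,k)-(i+1|j,k).$$

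In $\delta_2\zeta$, the first terms add up to

$$2x\wedge\big([y_0,[y_1,y_2]]+[y_1,[y_2,y_0]]+[y_2,[y_0,y_1]]\big)=0.$$

The other terms are as follows.

| | coefficient in $\zeta$ | $(0\vert1,3)$ | $(1\vert0,3)$ | $(1\vert1,2)$ | $(2\vert0,2)$ | $(3\vert0,1)$ |
|---|---|---|---|---|---|---|
| $w_{300}$ | 1 | −1 | 1 | 0 | 0 | 0 |
| $w_{210}$ | −2 | 0 | 0 | 0 | 1 | 1 |
| $w_{120}$ | 1 | 1 | 0 | 0 | 1 | 1 |
| $w_{111}$ | 1 | 0 | 0 | 1 | 0 | 0 |
| $w_{102}$ | −1 | 0 | 0 | −1 | −1 | 0 |
| $w_{012}$ | 1 | 0 | 0 | −1 | 0 | 0 |
| $w_{021}$ | −1 | 0 | 1 | 1 | 0 | −1 |

Each of the last five columns has weighted sum zero. ∎

*Remark.* Lemma 4.3 of [Ga1] asserts that, when a map $\psi:V\to\Lambda^2V$ is extended to $\mathcal L(V)$ by (1.1), the kernel of the extension is $\mathcal L(\ker\psi)$. Proposition 3.1 disproves that lemma. It also disproves Proposition 4.2 of [Ga1], on which Theorems 4.1, 5.1 and 6.1 there depend.

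**3.3 The cotangent Lie bialgebra.** Write $\mathfrak g=\mathfrak g_+^\times$. Let $\mathfrak g=\bigoplus_{k\ge1}\mathfrak g^{(k)}$ be the grading inherited from $\bigoplus_k D_k/D_{k-1}$. The cobracket preserves this grading, and $[\mathfrak g^{(i)},\mathfrak g^{(j)}]\subset\mathfrak g^{(i+j-1)}$. The Lie subalgebra $\mathfrak g^{(1)}$ is $P$.

**Lemma 3.1.**

*(a) We have $\ker\delta=\mathfrak g^{(1)}$, and $\delta$ embeds $\mathfrak g^{(2)}$ in $\Lambda^2P$ as a $P$-module.*

*(b) We have $H(t)=U(P)(t)\cdot S(\mathfrak g^{(\ge2)})(t)$.*

*(c) The space $\mathfrak g^{(2)}$ is zero if and only if $H$ is cocommutative.*

*Proof.* Let $A=H^*$, with augmentation ideal $A_+$. Then $D_k=(A_+^{k+1})^\perp$. So $F[G_+]^*=\bigoplus_k A_+^k/A_+^{k+1}$ is generated in degree one. By (L4) it is $U(\mathfrak g^*)$, and hence $\mathfrak g^*$ is generated in degree one.

It follows that $\ker\delta=[\mathfrak g^*,\mathfrak g^*]^\perp=\mathfrak g^{(1)}$. Equivariance follows from (1.1), and (b) from the PBW theorem. Finally, $\mathfrak g^{(2)}=0$ is equivalent to $\mathfrak g=P$, which by (b) is equivalent to $H=U(P)$. ∎

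**Lemma 3.2.** *If $\mathfrak f$ is a free Lie algebra, every $\omega\in\Lambda^2\mathfrak f$ is killed by a non-zero element of $U(\mathfrak f)$.*

*Proof.* We may assume that $\omega\ne0$ and that $\mathfrak f$ has finitely many generators, say $q\ge2$. Let $d$ bound the total length of the terms of $\omega$. The $q^n$ words of length $n$ send $\omega$ into the part of $\mathfrak f\otimes\mathfrak f$ of total length between $n+2$ and $n+d$. By (L2), that part has dimension at most

$$\sum_{m=n+2}^{n+d}\ \sum_{i=1}^{m-1}\frac{q^m}{i(m-i)}=O\Big(q^n\,\frac{\log n}{n}\Big).$$

This is less than $q^n$ for large $n$. ∎

The next proof is a form of the Magnus embedding.

**Lemma 3.3.** *Let $\mathfrak h=\bigoplus_{k\ge1}\mathfrak h^{(k)}$ be a Lie algebra with $[\mathfrak h^{(i)},\mathfrak h^{(j)}]\subset\mathfrak h^{(i+j-1)}$. Suppose that $\mathfrak h^{(2)}$ is non-zero and embeds in $\Lambda^2\mathfrak h^{(1)}$ as an $\mathfrak h^{(1)}$-module. Then $\mathfrak h$ is not free, even as an ungraded Lie algebra.*

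*Proof.* Suppose $\mathfrak h$ is free. Then so is $\mathfrak f=\mathfrak h^{(1)}$. Choose a free $U(\mathfrak f)$-module $N$ mapping onto $\mathfrak h^{(2)}$, and regard both modules as abelian Lie algebras. By freeness, the projection

$$\mathfrak h\longrightarrow\mathfrak h/\mathfrak h^{(\ge3)}=\mathfrak f\ltimes\mathfrak h^{(2)}$$

lifts to a homomorphism $\phi:\mathfrak h\to\mathfrak f\ltimes N$.

The restriction of $\phi$ to $\mathfrak h^{(2)}$ is an injection into $N$. It is $\mathfrak f$-linear because $N$ is abelian. Since $U(\mathfrak f)$ has no zero divisors, $N$ is torsion-free. This contradicts Lemma 3.2. ∎

**Theorem 3.1.** *The following conditions are equivalent. The isomorphisms are not required to respect gradings.*

*(a) $H$ is cocommutative.*

*(b) $H'_\hbar\cong(H_\hbar^\vee)'$ as Hopf $\Bbbk[\hbar]$-algebras.*

*(c) $H'_\hbar\cong(H_\hbar^\vee)'$ as $\Bbbk[\hbar]$-algebras.*

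*(d) $G_+\cong G_-^\star$ as Poisson groups.*

*(e) $G_+\cong G_-^\star$ as Poisson varieties.*

*(f) $F[G_+]$ is a free Poisson algebra.*

*(g) $\mathfrak g_+^\times$ is a free Lie algebra.*

*Proof.* Under (a) we may choose $V\subset P$, by (L4). Then $v\mapsto\hbar^{-1}v$ defines a Hopf isomorphism $H_\hbar\to H_\hbar^\vee$, which gives (b). Condition (b) implies (c) and (d), and each of these implies (e). Theorem 2.1 shows that (e) implies (f).

Assume (f), say $F[G_+]=S(\mathcal L(W))$. The counit vanishes on Poisson brackets. Replacing each generator $w$ by $w-\epsilon(w)$, we may therefore assume that the augmentation ideal is generated by $\mathcal L(W)$. Then $\mathfrak g\cong\mathcal L(W)$, which is (g).

Finally, (g) implies (a) by Lemmas 3.1 and 3.3. ∎

## § 4. The growth of primitive elements

**4.1 The goal.** We now measure $P$, the degree one part of $F[G_+]$. Put $p_n=\dim P_n$. Throughout this section $\dim V\ge2$. After dividing all weights by a constant, we assume that the weights of $V$ have greatest common divisor $1$.

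Let $\rho\in[0,1)$ be the radius of convergence of $H(t)=1/(1-V(t))$. Thus $V(t)<1$ for $0\le t<\rho$, and $1<V(t)\le\infty$ for $t>\rho$. We read $1/0$ as $\infty$.

The number $p_n$ counts the minimal generators of weight $n$ of $A=H^*$. We use the commutator filtration to define a submultiplicative "dimension" on $A$ whose generating series has a singularity weaker than a simple pole. A variant of Fekete's subadditivity argument then shows that $A$ needs many generators.

**4.2 A weighted dimension.** For an ordered monomial put

$$e(\underline b)=\partial(\underline b)-c(\underline b)=\sum_i\big(\partial(b_i)-\ell(b_i)+1\big).$$

Let $A^{\ge k}$ be spanned by the dual basis elements $\underline b^*$ with $e(\underline b)\ge k$. Since $\Delta$ preserves weight, Lemma 2.1 gives $A^{\ge i}A^{\ge j}\subset A^{\ge i+j}$.

For $0<u<1$ and a finite-dimensional subspace $X\subset A$, define

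$$|X|_u=\sum_{k\ge0}u^k\dim\frac{X\cap A^{\ge k}}{X\cap A^{\ge k+1}}=(1-u)\sum_{k\ge0}u^k\dim\frac{X}{X\cap A^{\ge k+1}}.$$

This is monotone in $X$, and $|X|_u\le\dim X$. The second expression shows that $|X|_u\le\sum_iu^{k_i}$ whenever $X$ is spanned by elements $\xi_i\in A^{\ge k_i}$. Equality holds for a basis adapted to the filtration. Hence

$$|X+Y|_u\le|X|_u+|Y|_u,\qquad|XY|_u\le|X|_u\,|Y|_u.\tag{4.1}$$

For $n\ge1$, choose a complement $X_n$ of $(A_+^2)_n$ in $A_n$. The $X_n$ generate $A$, and $\dim X_n=p_n$. Put

$$g_n(u)=|X_n|_u,\qquad V_u(t)=u^{-1}V(ut),$$

and let $\rho_u$ be the radius of convergence of $1/(1-V_u(t))$.

**Proposition 4.1.** *For $0<u<1$ and $0<t<\min(1,\rho_u)$,*

$$\sum_{n\ge1}n\,g_n(u)\,t^{n-1}\ \ge\ \frac{u\,(1-t)\,V_u'(t)}{(1-V_u(t))^{1-u}}.\tag{4.2}$$

*Proof.* Put $\alpha_n=|A_n|_u$ and $\alpha(t)=\sum_n\alpha_nt^n$. Fix $1\le m\le N$. In a product of generators of total weight $N$, single out the first factor at which the accumulated weight reaches $m$. This gives

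$$A_N=\sum_{\substack{i+n+j=N\\ i<m\le i+n}}A_iX_nA_j.$$

Apply (4.1) and sum over $m$. Each triple $(i,n,j)$ occurs $n$ times, so

$$N\alpha_N\le\sum_{i+n+j=N}n\,\alpha_i\,g_n(u)\,\alpha_j.$$

In terms of series,

$$\alpha'(t)\le\alpha(t)^2\sum_nn\,g_n(u)\,t^{n-1}.\tag{4.3}$$

For $b\in B$ put $q_b=t^{\partial(b)}u^{\partial(b)-\ell(b)}$, so that $0<q_b\le t$. The PBW theorem gives

$$\alpha(t)=\prod_{b\in B}\frac1{1-uq_b},\qquad\frac1{1-V_u(t)}=\prod_{b\in B}\frac1{1-q_b}.\tag{4.4}$$

The second series dominates the first coefficientwise, so both converge for $t<\rho_u$. Bernoulli's inequality $(1-q)^u\le1-uq$ yields

$$\alpha(t)\le(1-V_u(t))^{-u}.$$

Logarithmic differentiation of (4.4) yields

$$\frac{t\alpha'(t)}{\alpha(t)}=\sum_b\frac{\partial(b)\,uq_b}{1-uq_b}\ \ge\ u(1-t)\sum_b\frac{\partial(b)\,q_b}{1-q_b}=u(1-t)\frac{tV_u'(t)}{1-V_u(t)}.$$

Thus $\alpha'/\alpha^2$ is at least the right side of (4.2), and (4.3) finishes the proof. ∎

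The next lemma spreads a lower bound in one weight to all large weights.

**Lemma 4.1.** *There is an integer $r$ such that, whenever $p_n\ge2$ and $N\ge n+2r$,*

$$\log p_N\ge(N-r-n)\,\frac{\log p_n}{n}-\log2N.$$

*Proof.* Let $d>1$. The non-zero component of $H$ of least weight not divisible by $d$ consists of primitive elements. Hence the weights of $P$ have greatest common divisor $1$. Choose finitely many of them, $d_1,\dots,d_j$, and an integer $r\ge\max d_i$, so that every integer $\ge r$ is a sum of $d_i$'s.

By (L1), bracketing with a non-zero element of $P_{d_i}$ is injective on $P_m$ for $m>r$. Put $k=\lfloor(N-r)/n\rfloor$. Then $kn>r$ and $N-kn\ge r$, so $p_N\ge p_{kn}$.

By (L1) again, $P_n$ freely generates a Lie subalgebra of $P$. So (L2) gives $p_{kn}\ge p_n^k/2k$. The lemma follows from $(N-r-n)/n\le k\le N$. ∎

**Theorem 4.1.**

*(a) We have $\lim_{n}p_n^{1/n}=\rho^{-1}$.*

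*(b) Suppose $V(t)$ converges at some $t>\rho$, as it does for finitely generated $H$ and for $\mathcal H^{\rm dif}$. Then there is a constant $K$ such that, for all large $n$,*

$$\rho^{-n}\exp\Big(-Kn\Big(\frac{\log\log n}{\log n}\Big)^2\Big)\le p_n\le\rho^{-n}.$$

*(c) If $H$ is not cocommutative, then*

$$\limsup_n\big(\dim(P/[P,P])_n\big)^{1/n}=\rho^{-1}.$$

*In particular, $P$ has infinite rank, $\mathfrak g_+^\times$ is not finitely generated, and $F[G_+]$ is not finitely generated as a Poisson algebra.*

*Proof.* (a) Clearly $\limsup p_n^{1/n}\le\rho^{-1}$. Fix $t_0\in(\rho,1)$, and choose $m$ with $V_{\le m}(t_0)>1$. The algebra $T(V_{\le m})$ is generated by $H_{\le m}$, so it is a Hopf subalgebra. To bound $p_n$ from below we may replace $H$ by it, and so assume that $V(t)$ is a polynomial.

Choose $u<1$ with $V_u(t_0)>1$. Then $\rho_u<t_0$ and $V_u(\rho_u)=1$. The right side of (4.2) tends to infinity as $t\uparrow\rho_u$. Since $g_n(u)\le p_n$, the radius of convergence of $P(t)$ is at most $\rho_u<t_0$.

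Letting $t_0\downarrow\rho$ gives $\limsup p_n^{1/n}=\rho^{-1}>1$ for the original $H$. By Lemma 4.1, $\liminf_Np_N^{1/N}\ge p_n^{1/n}$ whenever $p_n\ge2$. So the limit exists.

(b) The hypothesis gives $\rho>0$ and $V(\rho)=1$. By the implicit function theorem, the solution $\rho_u$ of $V_u(\rho_u)=1$ is smooth near $u=1$, with $\rho_1=\rho$.

Write $\beta(t)=1/(1-V_u(t))$. Induction on the identity $\beta=1+V_u\beta$ shows that the coefficient of $t^n$ in $\beta$ is at most $\rho_u^{-n}$. For $u=1$ this is the upper bound in (b). For $u<1$, together with (4.4), it gives

$$g_n(u)\le\rho_u^{-n}.\tag{4.5}$$

For large $M$ put

$$u=1-\frac{5\log\log M}{\log M},\qquad t=\rho_u\Big(1-\frac1M\Big).$$

Then $1-V_u(t)=O(1/M)$ and $M^{1-u}=(\log M)^5$. So (4.2) gives a constant $\kappa>0$, independent of $M$, with

$$\sum_nn\,g_n(u)\,\rho_u^n\,(1-1/M)^n\ge\kappa(\log M)^5.$$

By (4.5), the terms with $n\le(\log M)^2$ contribute at most $(\log M)^4$. Those with $n>M^2$ contribute $o(1)$. Since $\sum n^{-2}$ converges, there is an $n$ with

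$$(\log M)^2<n\le M^2,\qquad g_n(u)\,\rho_u^n\ge n^{-3}.$$

The Cauchy–Schwarz inequality gives $g_n(u)^2\le p_n\,g_n(u^2)$. Applying (4.5) at $u^2$, we obtain

$$p_n\ge n^{-6}\big(\rho_{u^2}/\rho_u^2\big)^n.$$

At $u=1$ the function $\log(\rho_{u^2}/\rho_u^2)$ has value $\log\rho^{-1}$ and derivative zero. Therefore

$$\frac{\log p_n}n\ge\log\rho^{-1}-O\Big(\Big(\frac{\log\log M}{\log M}\Big)^2\Big).$$

In particular $p_n\ge2$ when $M$ is large. Given a large $N$, take $M=N^{1/4}$, so that $n\le\sqrt N$. Lemma 4.1 then gives the required lower bound for $p_N$.

(c) By Lemma 3.1 there is a non-zero $\omega\in\mathfrak g^{(2)}\subset P\otimes P$, homogeneous of some weight $d$. Let $i$ be least such that $\omega$ has a non-zero component in $P_i\otimes P$. Choose $\xi\in P_i^*$ with $q=(\xi\otimes\mathrm{id})\omega\ne0$. By the minimality of $i$,

$$(\xi\otimes\mathrm{id})(a\cdot\omega)=[a,q]\qquad\text{for all }a\in P.$$

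The weight of $q$ is less than $d$, so (L1) gives

$$\dim\mathfrak g^{(2)}_{n+d}\ge p_n\qquad(n\ge d).\tag{4.6}$$

Put $Z=P/[P,P]$, and suppose that $Z(t)$ converges at some $t>\rho$. By (a), the series $U(P)(t)=1/(1-Z(t))$ has radius of convergence $\rho$. This forces $\rho>0$ and $Z(\rho)=1$.

Now let $t\uparrow\rho$. Then $U(P)(t)\to\infty$. Since $\log U(P)(t)\le P(t)/(1-t)$, also $P(t)\to\infty$. By (4.6), $\mathfrak g^{(2)}(t)\to\infty$.

On the other hand, $V(\rho)\le1$ by monotone convergence. Choose $m$ with $V_m\ne0$. Lemma 3.1(b) gives

$$\mathfrak g^{(2)}(t)\le\frac{1-Z(t)}{1-V(t)}\le\frac{Z(\rho)-Z(t)}{V(\rho)-V(t)}\le\frac{Z'(\rho)\,(\rho-t)}{\rho^m-t^m},$$

which stays bounded. This contradiction proves the formula.

The last assertions follow because $P$ is a quotient of $\mathfrak g$, and Poisson generators of $F[G_+]$ yield Lie generators of $\mathfrak g$. ∎

*Remark.* Part (c) may be compared with a theorem of Bahturin and Olshanskii [BO]: a proper finitely generated subalgebra of a free Lie algebra of finite rank grows exponentially more slowly than the whole algebra.

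## § 5. The group structures

**5.1 The goal.** An isomorphism of groups $G_+\cong G_-^\star$ induces an isomorphism of Lie coalgebras $\mathfrak g_+^\times\cong\mathfrak g_-$, not necessarily graded. We exclude such an isomorphism for $\mathcal H_\nu$ with $\nu\geq3$, and for non-cocommutative cofree $H$.

**5.2 An obstruction.** A *coderivation* is a linear map $E$ with $\delta E=(E\otimes\mathrm{id}+\mathrm{id}\otimes E)\delta$. The following lemma is dual to the usual test for Carnot Lie algebras (see [Co]).

**Lemma 5.1.** *If $\mathfrak g_+^\times\cong\mathfrak g_-$ as Lie coalgebras, then $\mathfrak g_-$ has a coderivation $E$ that is the identity on $\ker\delta$. One can choose $E$ to preserve any given $\mathbb Z^j$-grading of the Lie coalgebra $\mathfrak g_-$.*

*Proof.* By Lemma 3.1(a), multiplication by $k$ on $\mathfrak g^{(k)}$ is such a coderivation of $\mathfrak g_+^\times$. Transport it to $\mathfrak g_-$ and take its homogeneous component of degree zero. This component is a coderivation because $\delta$ is homogeneous. It is the identity on $\ker\delta$ because that subspace is graded. ∎

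We shall also use two standard consequences of (1.1). First, if a linear form $\xi$ kills brackets, then $(\xi\otimes\mathrm{id})\delta$ is a derivation. Second, $\mu\delta$ is a derivation, where $\mu(a\wedge b)=[a,b]$.

**Proposition 5.1.** *Suppose $\mathfrak g_-$ is the free Lie algebra on the $x_n$, $1\le n\le\nu$, with cobracket (2.1), where $3\le\nu\le\infty$. Then $\mathfrak g_+^\times\not\cong\mathfrak g_-$ as Lie coalgebras.*

*Proof.* Suppose the contrary, so that Lemma 5.1 applies.

*The case $\nu\ge5$.* Weight and (length $-\,1$) are Lie coalgebra gradings. So we may assume $Ex_n=\lambda_nx_n$ for scalars $\lambda_n$. Since $\delta x_1=\delta x_2=0$, we have $\lambda_1=\lambda_2=1$. By (2.1), $\lambda_{i+j}=\lambda_i+\lambda_j$ for $i\ne j$. Thus $\lambda_3=2$ and $\lambda_4=3$. Then $\lambda_5$ equals both $\lambda_1+\lambda_4=4$ and $\lambda_2+\lambda_3=3$, which is absurd.

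*The cases $\nu=3,4$.* Put $x=x_1$ and $r=\nu-1$. Rescale $x_2,\dots,x_\nu$ to elements $v_0,\dots,v_{r-1}$ with

$$\delta v_h=x\wedge v_{h-1}\qquad(v_{-1}=0),$$

and let $Y$ be their span. Let $\theta$ be the derivation with $\theta x=0$ and $\theta v_h=v_{h-1}$.

Let $L_{n,h}$ be spanned by the Lie monomials containing $n$ letters $v_i$, with indices adding up to $h$, and any number of letters $x$. Put $L_n=\bigoplus_hL_{n,h}$. Giving $L_{n,h}$ the degree $(n,h+1)$ grades the Lie coalgebra, and we choose $E$ to preserve this grading.

Let $E'$ act on $L_{n,h}$ as $E-(h+1)$. This is a coderivation, and

$$E'=-h\quad\text{on }\ker\delta\cap L_{n,h}.\tag{5.1}$$

*Step I: two formulas.* By (L3), the ideal $I=\bigoplus_{n\ge1}L_n$ is free on $\Bbbk[s]\otimes Y$, where $s=\operatorname{ad}x$. Hence

$$L_n\subset\Bbbk[s_1,\dots,s_n]\otimes Y^{\otimes n}.$$

On this space $\operatorname{ad}x=\sum s_i$ and $\theta=\sum\theta_i$, where $\theta_i$ acts on the $i$-th factor $Y$.

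Let $x^*$ be the linear form with $x^*(x)=1$ and $x^*(I)=0$. The derivations $(x^*\otimes\mathrm{id})\delta$ and $\theta$ agree on the generators. Therefore

$$\delta w=x\wedge\theta w+\bar\delta w,\qquad\text{with }\bar\delta w\in\Lambda^2I.$$

The derivation $\mu\delta$ kills $x$ and acts on $Y$ as $s\theta$. So on $L_n$

$$\mu\delta=\sum_is_i\theta_i,\qquad\mu\bar\delta=-\sum_{i\ne j}s_i\theta_j.\tag{5.2}$$

(The second operator is an analogue of the Casimir operators in [SV].)

*Step II: $E'$ vanishes on $L_0$, $L_1$ and $L_2$.* An element of $L_1\cap\ker\delta$ is killed by $\theta$, so it lies in $L_{1,0}$. An element of $L_2\cap\ker\delta$ is killed by $\theta_1+\theta_2$ and by $s_1\theta_1+s_2\theta_2$. It is then killed by $\theta_1$ and by $\theta_2$, so it lies in $L_{2,0}$. Thus $\delta$ is injective on $L_{n,h}$ for $n\le2$ and $h>0$.

Since $L_{n,0}\subset\ker\delta$, formula (5.1) gives $E'=0$ on $L_{n,0}$. For $w\in L_{n,h}$ with $n\le2$ and $h>0$, induction on $h$ gives

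$$\delta E'w=(E'\otimes\mathrm{id}+\mathrm{id}\otimes E')\delta w=0.$$

Hence $E'w=0$.

*Step III: a contradiction in $L_3$.* For $w\in L_3$, Step II gives $\delta E'w=x\wedge E'\theta w$. Therefore

$$\theta E'=E'\theta\quad\text{and}\quad\bar\delta E'=0\qquad\text{on }L_3.\tag{5.3}$$

Proposition 3.1, with $y=v_0$ and $z=v_1$, provides a non-zero $\zeta\in\ker\delta\cap L_{3,1}$. By (5.1), $E'\zeta=-\zeta$.

Make $Y$ an irreducible $\mathfrak{sl}_2$-module with lowering operator $\theta$. Let $\mathfrak{sl}_2$ act on $\mathfrak g_-$ by derivations killing $x$. Then $L_3$ is a sum of finite-dimensional modules, and $L_{3,h}$ has $\mathfrak{sl}_2$-weight $2h-3(r-1)$. Put $k=3r-5>0$. The spaces $L_{3,1}$ and $L_{3,k+1}$ have $\mathfrak{sl}_2$-weights $-k$ and $k$. Hence $\zeta=\theta^kw$ for some $w\in L_{3,k+1}$.

In the operator $\sum_{i\ne j}s_i\theta_j$, each $\theta_j$ has a non-zero coefficient. Over the field $\Bbbk(s_1,s_2,s_3)$, rescaling the basis of each factor $Y$ therefore conjugates this operator to $\theta_1+\theta_2+\theta_3$. The latter is injective in positive $\mathfrak{sl}_2$-weight. By (5.2), $\bar\delta$ is then injective on $L_{3,k+1}$.

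Now (5.3) gives $E'w=0$, and so $E'\zeta=\theta^kE'w=0$. This contradicts $E'\zeta=-\zeta\neq0$. ∎

**Proposition 5.2.** *Suppose $H$ is not cocommutative and is cofree, that is, $H^*$ is a free algebra. Then $\mathfrak g_+^\times\not\cong\mathfrak g_-$ as Lie coalgebras.*

*Proof.* The algebra $U(\mathfrak g^*)=\bigoplus_kA_+^k/A_+^{k+1}$ is free on its degree one part, so $\mathfrak g^*$ is a free Lie algebra. Hence the Chevalley–Eilenberg complex $\mathfrak g\to\Lambda^2\mathfrak g\to\Lambda^3\mathfrak g$ is exact in the middle.

This exactness depends only on the ungraded Lie coalgebra. If $\mathfrak g\cong\mathfrak g_-$, then $\mathrm H_2(\mathfrak g_-^*)=0$, so $\mathfrak h=\mathfrak g_-^*$ is free by (L1).

Grade $\mathfrak h$ by length. Its bracket has degree $-1$, and $\mathfrak h^{(1)}=V^*$. The elements of $V^*$ act on $\mathcal L(V)$ by derivations, so $\mathfrak h^{(2)}\cong\Lambda^2V^*$ as a $V^*$-module. This module is non-zero because $\dim V\ge2$. This contradicts Lemma 3.3. ∎

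## § 6. Summary and generalizations

**6.1 Summary.** For non-commutative formal diffeomorphisms, the following statement replaces Theorem 6.1 of [Ga1].

**Theorem 6.1.** *Let $H=\mathcal H_\nu$, with $1\le\nu\le\infty$.*

*(a) If $\nu\le2$, then $H'_\hbar\cong(H_\hbar^\vee)'$ as Hopf algebras, and $G_+\cong G_-^\star$ as Poisson groups.*

*(b) If $\nu\ge3$, then:*

* *$H'_\hbar$ and $(H_\hbar^\vee)'$ are not isomorphic even as $\Bbbk[\hbar]$-algebras;*
* *$\mathfrak g_+^\times$ and $\mathfrak g_-$ are isomorphic neither as Lie algebras nor as Lie coalgebras;*
* *$G_+$ and $G_-^\star$ are isomorphic neither as Poisson varieties nor as groups.*

*(c) If $\nu\ge3$, then $P$ is free of infinite rank. All parts of Theorem 4.1 hold, with $\rho$ the positive solution of $\sum_{n=1}^\nu\rho^n=1$. In particular, for $\mathcal H^{\rm dif}$,*

$$\lim_n(\dim P_n)^{1/n}=\limsup_n\big(\dim(P/[P,P])_n\big)^{1/n}=2.$$

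*(d) The same statements hold for $\mathcal K_\nu$, with the weights halved and $\lfloor\nu/2\rfloor$ in place of $\nu$.*

*Proof.* By (1.2), $\mathcal H_\nu$ is cocommutative for $\nu\le2$, and $\mathcal K_\nu$ is cocommutative for $\nu\le5$. In the remaining cases the cobracket (2.1) is non-zero, so the Hopf algebra is not cocommutative. Apply Theorem 3.1, Theorem 4.1 and Proposition 5.1. For (d), use the identification following (2.1). ∎

**6.2 Generalizations.** Theorems 3.1 and 4.1 and Proposition 5.2 apply to every non-cocommutative Hopf algebra that is free and cofree. This class includes the algebra of planar rooted trees and the Loday–Ronco and Malvenuto–Reutenauer algebras; see the list in [Fo1]. For all of them, the conclusions of Theorem 6.1(b) hold.

In this class $P(t)=V(t)$. By Theorem 4.1(a), $V(t)$ then has radius of convergence $\rho<1$, while $V(\rho)\le1$. A rational series with non-negative coefficients and finite radius of convergence has a pole at that radius. Hence *the Hilbert series of a free and cofree Hopf algebra with at least two generators is never rational*.

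Theorem 4.1(c) also conflicts with the assertion in [Fo1] (Proposition 12 and Corollary 16 of the arXiv version) that the numbers of free generators of $P$ can be prescribed arbitrarily in this class. One can see the failure directly. If $x,y$ are independent primitive elements of weight one, cofreeness provides $z$ of weight two with $\delta_2z=x\wedge y$. This $z$ is indecomposable, so $x,y,z$ generate a free subalgebra. Proposition 3.1 then gives a primitive element outside $\mathcal L(x,y)$.

Two questions remain open here. The first is whether, for every free $H$, an isomorphism $G_+\cong G_-^\star$ of groups alone forces cocommutativity. The second is the exact order of the subexponential factor in $\dim P_n$, which Theorem 4.1(b) only bounds.
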